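# Commuting billiards in normed spaces are billiards in confocal quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in a real analytic normed space of dimension $n\ge3$ the billiard maps of two nested analytic convex tables commute only if the norm is Euclidean and the tables are confocal ellipsoids. In a normed plane the same holds for a table whose map commutes with those of two larger tables.

## 1. Introduction

Suris [S2] treated billiards in confocal quadrics as a pluri-Lagrangian system and derived their integrals from the closure of the Lagrangian 1-form. His Lagrange function makes sense for any convex table in any normed space. This note proves a converse in that generality: for analytic data and $n\ge3$, commutation of just two billiard maps forces the norm to be Euclidean and the tables to be confocal.

For the Euclidean norm this is Tabachnikov's commuting billiards conjecture [T1]. Glutsyuk proved it for piecewise $C^4$ plane curves [G1] and for $C^2$ hypersurfaces in space forms of dimension at least three [G2]. There the ambient geometry is given, whereas here it is part of the conclusion. The proof in [G2] rests on Berger's theorem on caustics, whose Minkowski analogue is listed as unexplored in [AFOR]. Results on projective billiards do not apply either, since a Minkowski billiard is projective only for a Euclidean norm [GM]. We use instead Taylor expansions at a two-periodic orbit, a device familiar from, e.g., [Tr].

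There are two limitations. We assume analyticity, so we do not recover Glutsyuk's results in low regularity. In the plane we need three tables in general, and the case of two remains open.

Section 2 recalls Minkowski billiards and proves the closure relation. Section 3 shows that a commuting pair is determined by finitely many Taylor coefficients. Section 4 contains two global rigidity statements, and Section 5 uses them to eliminate the remaining coefficients. The main theorem follows in Section 6.

## 2. Reminder on Minkowski billiards

Let $F$ be a norm on $\mathbb R^n$, $n\geq2$, let $N$ be the dual norm, and let $S=\{N=1\}$. Throughout, $S$ is real analytic with positive curvature. A *table* is a convex body $K$ with analytic boundary of positive curvature. Its support function is denoted by $h$.

An oriented line has direction $\nabla N(p)$ for a unique $p\in S$, its momentum. The billiard map $B$ of [GT] fixes the lines that miss the interior of $K$. Any other line is reflected at its exit point $x$, and the new momentum $\tilde p\in S$ is determined by $x=\nabla h(p-\tilde p)$. Thus $B$ has the generating function
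$$L(p,\tilde p)=h(p-\tilde p),\qquad p,\tilde p\in S.$$
For an ellipsoid in Euclidean space this is the dual Lagrange function of [S2]. If $N,h$ are varied by $t,g$, and the points of $S$ move radially, then
$$\delta L=g(p-\tilde p)-t(p)\langle p,x\rangle+t(\tilde p)\langle\tilde p,x\rangle. \tag{1}$$

Tables $K_1\subset\operatorname{int}K_2$ form a *commuting pair* if $B_1B_2=B_2B_1$. A pair is *standard* if $N$ is Euclidean and the tables are confocal ellipsoids. Standard pairs commute [T2].

A line reversed by $B$ is a *double normal*. The maxima of $h(p)+h(-p)$ on $S$ give double normals, which we call *diameters*.

**Proposition 1.** *Let $K_1,K_2$ be a commuting pair.*

*(a) If $\ell$ meets $\operatorname{int}K_1$, the momenta $p,p_1,p_2,p_{12}$ of $\ell,B_1\ell,B_2\ell,B_1B_2\ell$ satisfy*
$$dL:=L_1(p,p_1)+L_2(p_1,p_{12})-L_2(p,p_2)-L_1(p_2,p_{12})=0. \tag{2}$$

*(b) A double normal of $K_1$ is a double normal of $K_2$, and the two chords have the same midpoint.*

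*Proof.* (a) The lines moved by $B_1$ form a connected $B_2$-invariant set. As in [S1, S2], the corner equations say that $dL$ is stationary in all four arguments, so it is constant on this set. On the boundary of the set $p_1=p$ and $p_{12}=p_2$, so the constant is zero.

(b) Let $R$ reverse the orientation of lines, so that $RB_iR=B_i^{-1}$. A two-periodic line that meets the interior of a table is a double normal. If $B_1\ell=R\ell$, then $B_2\ell$ is two-periodic for $B_1$. Hence
$$RB_2\ell=B_1B_2\ell=B_2R\ell=RB_2^{-1}\ell,$$
so $\ell$ is two-periodic for $B_2$. Now (2) gives $h_1(p)-h_1(-p)=h_2(p)-h_2(-p)$. ∎

We shall often linearize (2) as follows. Suppose that a monomial is multiplied by $e^{2Y_i}$ under $B_i$, and enters $\delta L_i$ as $w_i$ times its value at the midpoint of the lattice edge. Then it enters the variation of $dL$ as its value at the centre of the square times
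$$-2\,(w_1\sinh Y_2-w_2\sinh Y_1). \tag{3}$$

## 3. Commuting billiard maps near a diameter

Take a common double normal as the first coordinate axis, with the origin at its midpoint and momentum $p^0=(1,0)$. Choose the other coordinates so that
$$N(1,\xi)=1+\tfrac12|\xi|^2+\dots,\qquad h_i(\pm(1,\eta))=a_i+\tfrac12\langle H_i^\pm\eta,\eta\rangle+\dots,$$
where $0<a_1<a_2$ and $H_i^\pm>0$.

**Lemma 2.** *We have $H_i^+=H_i^-=:H_i$, and $C:=a_i^2-a_iH_i$ does not depend on $i$.*

*Proof.* Describe a line by its slope and intercept. Reflection followed by the central symmetry has the linear part
$$\begin{pmatrix}X&(X+1)/a\\ a(X-1)&X\end{pmatrix},\qquad X=2aH^{-1}-1.$$
Let $X_i,Y_i$ correspond to $H_i^+,H_i^-$. Put $P=Y_2X_1$, $Q=Y_1X_2$ and $\Sigma=a_1+a_2$. The four blocks of the commutation relation are
$$\begin{aligned}
a_1\Sigma P+a_1^2(X_1-Y_2-1)&=a_2\Sigma Q+a_2^2(X_2-Y_1-1),\\
\Sigma P+a_1X_1+a_2Y_2&=\Sigma Q+a_2X_2+a_1Y_1,\\
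\Sigma P-a_2X_1-a_1Y_2&=\Sigma Q-a_1X_2-a_2Y_1,\\
a_2\Sigma P+a_2^2(Y_2-X_1-1)&=a_1\Sigma Q+a_1^2(Y_1-X_2-1).
\end{aligned}$$
The middle two give $X_1-Y_1=X_2-Y_2=:D$ and $\Sigma(P-Q)=(a_2-a_1)D$. The sum of the outer two gives $\Sigma(P-Q)=2(a_2-a_1)D$. Hence $D=0$ and $X_1X_2=X_2X_1$. The first equation now says that $a_i^2(X_i-1)(X_i+1)^{-1}=a_i^2-a_iH_i$ does not depend on $i$. ∎

Thus our pair agrees to second order with the standard *reference pair*
$$N^0(p)=|p|,\qquad h_i^0(p)=\big(a_i^2|p|^2-\langle C\xi,\xi\rangle\big)^{1/2},\qquad p=(p_0,\xi). \tag{4}$$

For the rest of this section the double normal is a diameter of $K_1$, so that $0\le C<a_1^2$. Take $C$ diagonal and put
$$s_i=1/a_i,\qquad \Gamma=s_1s_2C=\operatorname{diag}(\gamma_j),\qquad \omega=(a_1+a_2)(s_1-s_2).$$
Parametrize $S$ near $p^0$ by $p(\xi)=(1,\xi)/N(1,\xi)$, and define
$$G(\xi,\xi')=\operatorname*{crit}_r\big[h_1(p(\xi)+p(r))+h_2(-p(r)-p(\xi'))\big]. \tag{5}$$
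The Hessian in $r$ at the origin is $-M$, where $M=\frac12(a_1+a_2)(1+\Gamma)>0$. By (2), $G$ is unchanged when the tables are interchanged. To first order the critical points are
$$\xi=(1+\Gamma)z-(s_1+s_2)\sigma,\quad \xi'=(1+\Gamma)z+(s_1+s_2)\sigma,\quad r=(1-\Gamma)z+(s_1-s_2)\sigma,$$
with free vectors $z,\sigma$.

Suppose that two sets of germs with the above 2-jets first differ in order $m\ge3$. Let $t$ and $g_i^\pm$ be the order $m$ differences of $N(1,\cdot)$ and $h_i(\pm(1,\cdot))$. By (1), the functions $G$ agree below order $m$, and in order $m$ they differ by
$$2g_1^+(z-s_2\sigma)+2g_2^-(z+s_1\sigma)-a_1t(\xi)-a_2t(\xi')-(a_1+a_2)t(r). \tag{6}$$

**Lemma 3.** *Both tables are symmetric about the origin.*

*Proof.* Compare the commuting pairs $(K_1,K_2)$ and $(-K_1,-K_2)$, for which $t=0$. Consider the coefficients of one monomial in the polynomials $g_i^\pm$. The terms of degree $l$ in $\sigma$ give
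$$s_2^l\big((-1)^lg_1^+-g_1^-\big)=s_1^l\big((-1)^lg_2^+-g_2^-\big),\qquad l=0,1,2,3.$$
Since $s_1\ne s_2$, all these coefficients vanish. Induction on $m$ and analyticity finish the proof. ∎

Now $g_i^\pm=g_i$, and (2) says that $G(\xi,\xi')=G(\xi',\xi)$, that is, $G$ is even in $\sigma$. Let $t,g_i$ also denote the coefficients of a monomial $\xi^\mu$ with $|\mu|=m$. For odd $|\kappa|$, the coefficient of $\binom\mu\kappa\sigma^\kappa z^{\mu-\kappa}$ in (6) is
$$\mathcal E_\kappa=2g_2s_1^{|\kappa|}-2g_1s_2^{|\kappa|}-\omega t\sum_\pm(s_1\pm s_2)^{|\kappa|-1}(1\pm\gamma)^{\mu-\kappa}. \tag{7}$$
Call the numbers $\gamma_j$, repeated $\mu_j$ times, the *weights* of the monomial.

**Lemma 4.** *Let $m\geq3$, and let $\mathcal E_\kappa=0$ for all $\kappa\le\mu$ with $|\kappa|$ odd.*

*(a) If $t=0$, then $g_1=g_2=0$.*

*(b) If $t\neq0$, then either $m\le4$ and all weights are equal, or $m=3$ and two weights vanish.*

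*(c) If $m=3$ and at least two weights vanish, then $g_i=a_it$.*

*Proof.* Part (a) follows from $|\kappa|=1,3$. In (c) these equations read $(g_2-a_2t)s_1^l=(g_1-a_1t)s_2^l$ for $l=1,3$.

If $t\ne0$, the sum in (7) depends only on $|\kappa|$. For $|\kappa|=1$, removing a weight $\gamma'$ instead of a weight $\gamma''$ changes it by
$$(\gamma''-\gamma')\Big(\prod(1+\gamma)-\prod(1-\gamma)\Big),$$
with products over the other $m-2$ weights. Hence either all weights are equal, or exactly one weight $\gamma$ is nonzero. In the latter case, if $m\ge4$, two choices with $|\kappa|=3$ give sums differing by $4s_1s_2\gamma\neq0$. So $m=3$.

Finally, let all weights equal $\gamma$ and let $m\ge5$. Put $y_\pm=(s_1\pm s_2)/(1\pm\gamma)$. Eliminating $g_1,g_2$ from the equations with $|\kappa|=1,3,5$ gives
$$\sum_\pm(1\pm\gamma)^{m-1}(y_\pm^2-s_1^2)(y_\pm^2-s_2^2)=0.$$
The left-hand side is the product of $(s_2-\gamma s_1)(s_1-\gamma s_2)>0$ and
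$$(1+\gamma)^{m-5}(2s_1+s_2+\gamma s_1)(s_1+2s_2+\gamma s_2)-(1-\gamma)^{m-5}(2s_1-s_2-\gamma s_1)(s_1-2s_2+\gamma s_2).$$
This expression is positive too, a contradiction. ∎

**Corollary 5.** *A commuting pair and its norm are determined by $a_1,a_2,C$ and the 4-jet of $N$ at $p^0$.*

We also need nonlinear terms. Eliminating $r$ by iteration expresses the higher terms of $G$ as contractions, by $M^{-1}$, of the terms of degree at least three of the bracket in (5). In particular, let $\mathcal S_3$ be the cubic part of that bracket. In order four, $G$ differs from its reference value by the expression (6) for the quartic deviations from (4), plus
$$\tfrac12\langle M^{-1}\nabla_r\mathcal S_3,\nabla_r\mathcal S_3\rangle. \tag{8}$$

## 4. Concentric balls and round sections

**Proposition 6.** *Let $a_1\neq a_2$ be positive. If $\operatorname{crit}_{r\in S}[a_1N(p+r)+a_2N(r+q)]$ is symmetric in all nearby $p,q\in S$, with $r$ near $p$, then $N$ is Euclidean.*

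*Proof.* Equip $S$ with the metric $D^2N$. A unit speed geodesic satisfies $p''=A-p$, where the tangent vector $A$ is defined by $\langle A,\cdot\rangle=-\frac12D^3N(p',p',\cdot)$. Put $f=\langle A,p'\rangle$. Differentiating twice gives $DN(p'''')=1-2f'-|A|^2$. Therefore
$$N(p(s)+p(-s))=2\cos s+\tfrac16s^4\Psi(0)+O(s^6),\qquad \Psi=|A|^2-f'.$$

Take the endpoints $p(\mp\epsilon)$. Without the terms of order four and higher, the critical value is symmetric. It is attained on the geodesic, which the critical point divides into pieces of lengths $2u_1,2u_2$, with
$$(u_1,u_2)=\frac{\epsilon\,(a_2,a_1)}{a_1+a_2}+O(\epsilon^3).$$
The omitted terms add $\frac16\big(a_1u_1^4\Psi(-u_2)+a_2u_2^4\Psi(u_1)\big)+O(\epsilon^6)$. Symmetry in order $\epsilon^5$ gives $\Psi'(0)=0$. So $\Psi$ is constant along every geodesic.

Let $f_*\ge0$ be the maximum of $f$ on the unit tangent bundle, and start a geodesic at a maximum. Initially $f'=0$ and, by Lagrange's rule, $A=f_*p'$. Hence $\Psi=f_*^2$, and
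$$(f_*-f)'=f_*^2-|A|^2\le f_*^2-f^2\le2f_*(f_*-f).$$
By Gronwall's inequality, $f=f_*$ for $s\geq0$. Then $|A|=f_*$, so $A=f_*p'$ and $p''=f_*p'-p$. For $f_*>0$ all nonzero solutions of this equation are unbounded. Thus $f_*=0$ and $D^3N$ vanishes on tangent vectors. By homogeneity, $D^3(N^2)=0$. ∎

**Proposition 7.** *Write $p=(p_0,p_1,\zeta)$. Suppose that, for a commuting pair, $N$ and $h_i$ agree on the unit sphere up to $O(|\zeta|^3)$ with $|p|$ and $(a_i^2|p|^2-\sum_kC_k\zeta_k^2)^{1/2}$, where the $C_k<a_1^2$ are real constants. Then they agree identically.*

*Proof.* Otherwise let $m\ge3$ be the lowest order in $\zeta$ of the differences. Start the quadrilaterals (2) of both systems from a line at distance $\epsilon$ from the invariant plane $\zeta=0$. They differ by $O(\epsilon^{m-1})$, and each is a critical point of its own function $dL$ with value zero. Hence the first variation of $dL$ on the standard quadrilateral is $O(\epsilon^{2m-2})$, so it vanishes in order $m$.

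In the plane, $B_i$ turns a line at distance $I=a_i\cos\delta_i$ from the centre by the angle $2\delta_i$. Put $\rho_i=a_i\sin\delta_i$ and $b_{ik}^2=a_i^2-C_k$. The quadratic part of $L_i$ in $\zeta_k$ is
$$\frac{b_{ik}^2(\zeta_k-\tilde\zeta_k)^2}{4\rho_i}-\frac{\rho_i}2(\zeta_k^2+\tilde\zeta_k^2).$$
For $I$ slightly less than $a_1$, there is a common complex solution on which $B_i$ multiplies $\zeta_k$ by $e^{2\mathrm i\phi_{ik}}$. Here
$$b_{ik}\sin\phi_{ik}=\rho_i,\qquad b_{ik}\cos\phi_{ik}=J_k:=(I^2-C_k)^{1/2}.$$

Consider a monomial $\zeta^\mu$ of degree $m$ and a Fourier mode $l\geq0$ in the polar angle. By (1), its contribution to $\delta L_i$ has the coefficient $2\rho_i(U_i-t\cos\Theta_i)$, where $\Theta_i=l\delta_i+\sum_k\mu_k\phi_{ik}$. Here $t$ is the corresponding coefficient of the difference of norms. The number $U_i$ is that of the difference of support functions, times a nonzero factor independent of $I$. By (3),
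$$\rho_i(U_i-t\cos\Theta_i)/\sin\Theta_i$$
does not depend on $i$.

Continue this identity to large real $I$, passing just above the real axis. Put $q=l+m\ge3$ and
$$R_i=(I^2-a_i^2)^{1/2},\qquad W_i=e^{\mathrm i\Theta_i}=\Big(\frac{I+R_i}{a_i}\Big)^l\prod_k\Big(\frac{J_k+R_i}{b_{ik}}\Big)^{\mu_k}.$$
The common value is $-tR_i+2U_iR_i/W_i+O(I^{1-2q})$. The terms of order $I^{-1}$ give $t(a_1^2-a_2^2)=0$, so $t=0$. Next, $R_i/W_i$ is a nonzero constant times
$$I^{1-q}\Big(1+\frac{(q-2)a_i^2+\text{const}}{4I^2}+\dots\Big),$$
where const does not depend on $i$. Hence $U_1=U_2=0$. The differences are real, so the modes $l<0$ vanish as well. This contradicts the choice of $m$. ∎

## 5. Three types of diameters

### 5.1. Degenerate diameters

**Proposition 8.** *If $C$ is singular at some diameter of $K_1$, the pair is standard.*

*Proof.* Choose a diameter with $E_0=\ker C$ of the largest dimension. Put $\Pi=\mathbb Rp^0\oplus E_0$, $Z=S\cap\Pi$ and $f_i=h_i-a_iN$.

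*Step 1: $\nabla f_i=0$ on $\Pi\setminus\{0\}$.* Fix a nonzero $j\in E_0$, and put
$$p_s=p^0+sj,\qquad X(s)=\sum_i\big(|\nabla f_i(p_s)|+|D^2f_i(p_s)j|\big).$$
Then $X(0)=0$. We claim that $D^3f_i(p_s)(j,j,\cdot)=O(X(s))$ for small $s$.

Use coordinates adapted to $N$ at $p_s$ as in Section 3, and let $j_s$ be the $\xi$-component of $j$. Change the coefficients of order at most two of $h_i(1,\cdot)$ by $O(X)$, so that the constant term is $a_i$, the linear terms vanish, and $H_ij_s=a_ij_s$. After this change, the 3-jet of $G$ is symmetric up to $O(X)$.

The computation in Lemma 2 gives $a_1^2-a_1H_1=a_2^2-a_2H_2+O(X)$. A further change of $H_2$ by $O(X)$ makes this relation exact. Then $\mathcal E_\kappa=O(X)$ for all cubic monomials. The two equations used for Lemma 4(c), which do not require $C\geq0$, give $g_i-a_it=O(X)$ for the monomials with two factors in the direction $j_s$. Together with Euler's identity for the radial direction, this proves the claim.

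Gronwall's inequality now gives $X=0$ for small $s$, and analyticity completes Step 1.

So every $p\in Z$ belongs to a diameter. By our choice, the kernel of $C$ there is $E_0(p)=T_pZ$. Let $E_+(p)$ be its orthogonal complement in $T_pS$ with respect to $D^2N$.

*Step 2: $D^3N$ vanishes on $E_+(p)$.* Lemma 4, applied at $p$ and the reference pair, shows that $D^3N$ and $D^3f_i$ vanish on $E_0\times E_+\times E_+$. Consequently (8) has no monomials of degree exactly one in the $E_0$-variables. For such quartic monomials the equations $\mathcal E_\kappa=0$ therefore hold, and Lemma 4 gives $D^4N=0$ on $E_0\times E_+^3$.

Let $k=k(p)\in E_+(p)$ represent a fixed class modulo $\Pi$. Its derivative $k'$ along $j\in E_0(p)$ lies in $\Pi$. Differentiating $DN(k)=0$ shows that $k'\in E_0(p)$. The identities just obtained now imply that
$$D^2N(k,k),\qquad D^2f_i(k,k),\qquad D^3N(k,k,k)$$
are constant on the connected manifold $Z$. The last function is odd under $p\mapsto-p$, so it vanishes.

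*Step 3: $k(p)$ is constant.* By Step 2 and Lemma 4, all cubic terms satisfy $g_i=a_it$. Thus
$$\nabla_r\mathcal S_3=a_1\nabla t(z-s_2\sigma)+a_2\nabla t(z+s_1\sigma)-(a_1+a_2)\nabla t(r).$$
Let $j\in E_0$ be a unit vector, and let $k$ be a unit eigenvector of $C$ with eigenvalue $c^2>0$. Put $\gamma=c^2s_1s_2$, and define $q\in E_0$ by $\langle q,\cdot\rangle=D^3N(j,k,\cdot)$. Take $z=z_1j+z_2k$ and $\sigma=\sigma_1j+\sigma_2k$. The part of $\nabla_r\mathcal S_3$ that involves $z_2,\sigma_2$ is
$$(a_1+a_2)s_1s_2\big[c^2(z_1+(s_1-s_2)\sigma_1)z_2+\sigma_1\sigma_2\big]\,q.$$
Hence the terms of (8) that have bidegree $(2,2)$ and are odd in $\sigma$ add up to
$$2\omega|q|^2\big(\gamma^2z_1\sigma_1z_2^2+s_1s_2\gamma\,\sigma_1^2z_2\sigma_2\big).$$
For $\mu=(2,2)$, with quartic coefficient $t$, formula (7) gives
$$\mathcal E_{(1,0)}-\mathcal E_{(0,1)}=-2\omega t\gamma^2,\qquad \mathcal E_{(2,1)}-\mathcal E_{(1,2)}=-4\omega ts_1s_2\gamma.$$
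All four binomial factors equal $2$. Evenness of $G$ therefore requires both $t=|q|^2/2$ and $t=|q|^2/4$, so $q=0$. Differentiating $D^2N(k,\Pi)=0$ along $Z$ now gives $k'=0$.

*Step 4.* The space $E_+$ is constant, and $\nabla N$, $\nabla h_i$ annihilate it along $\Pi$. So the critical point in (5) lies in $Z$ whenever the endpoints do. By Proposition 6, $N$ is Euclidean on $\Pi$. By Steps 2 and 3, $N$ and $h_i$ agree with (4) to second order along $\Pi$. Apply Proposition 7 to any two-dimensional subspace of $\Pi$. ∎

### 5.2. Umbilic diameters

**Proposition 9.** *Let $C=c^2>0$ be scalar at a diameter of $K_1$. The pair is standard if $n\ge3$. It is also standard if $n=2$ and $K_1$ forms a commuting pair with a second table $K_3\ne K_2$.*

*Proof.* Suppose it is not. By Corollary 5 and Legendre duality,
$$F(1,y)=\sqrt{1+|y|^2}+P(y)+O(|y|^{m+1}),$$
where $P\neq0$ is homogeneous of degree $m\in\{3,4\}$. Define $\theta_i$ by $\tanh\theta_i=c/a_i$, and put $\lambda_i=e^{2\theta_i}$.

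We compare $K_i$ with the Minkowski ellipsoid
$$\hat K_i=\{x:\ F(x-o)+F(x+o)\le2a_i\},\qquad o=(c,0),$$
which has the same 2-jet at the vertex. Reflection in $\hat K_i$ followed by the central symmetry preserves the pencil of lines through $-o$. It acts on their slopes by $y\mapsto\varphi_i(y)$, where
$$\varphi_i(y)=\frac{a_i+cF(1,\varphi_i(y))}{a_i-cF(1,y)}\,y.$$
For the Euclidean norm these maps commute. The term $P$ multiplies $\varphi_i(y)$ by $1+\frac12(\lambda_i-1)(\lambda_i^{m-1}+1)P(y)+\dots$. Hence
$$\varphi_2\varphi_1-\varphi_1\varphi_2=2(\lambda_1\lambda_2)^{1+m/2}\big[\sinh(m-2)\theta_1\,\sinh m\theta_2-\sinh(m-2)\theta_2\,\sinh m\theta_1\big]P(y)\,y+\dots \tag{9}$$

Let $l$ be the smaller of $m+2$ and the lowest order in which some $K_i$ differs from $\hat K_i$. The linearized orbits are $\xi=\alpha+\beta$, where the $i$-th step multiplies $\alpha,\beta$ by $\lambda_i,\lambda_i^{-1}$. The pencil is tangent to $\beta=0$. The order $l$ difference of the tables gives $\delta L_i=U_i(\alpha+\beta)$ at the midpoint of an edge, with $U_i$ homogeneous of degree $l$.

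Since the $K_i$ commute, the commutator of the maps of the $\hat K_i$ is, to leading order and up to sign, the Hamiltonian vector field of the variation of $dL$. The symplectic form is $d\alpha\wedge d\beta$ times a constant depending only on $c$. Evaluate this field on $\beta=0$, using (3) and (9). At the centre of the square the power of $\lambda_1\lambda_2$ in (9) cancels. The two components show that
$$\frac{U_i}{\sinh l\theta_i}=:U\qquad\text{and}\qquad\frac{\nabla U_i(\alpha)+\varepsilon\sinh((m-2)\theta_i)\,P(\alpha)\alpha}{\sinh(l-2)\theta_i}=:V(\alpha)$$
do not depend on $i$. Here $\varepsilon=0$ if $l<m+2$. Otherwise $\varepsilon$ is a nonzero constant independent of the tables.

A nontrivial combination of $k$ functions $\sinh\nu\theta$ with distinct $\nu>0$ has at most $2k-1$ real zeros. Being odd, it has fewer than $k$ positive zeros. So $l<m+2$ would force $U=0$, contrary to the definition of $l$. Thus $l=m+2$, and
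$$\nabla U(\alpha)\sinh(m+2)\theta_i+\varepsilon P(\alpha)\alpha\,\sinh(m-2)\theta_i=V(\alpha)\sinh m\theta_i. \tag{10}$$

If there is a third table, then $a_3\ne a_2$ by Lemma 4(a). So (10) holds at three distinct positive points, which gives $P=0$, a contradiction.

If $n\ge3$, the two equations (10) show that $P(\alpha)\alpha$ is a gradient. Hence $\alpha\wedge\nabla P=0$, so $m=4$ and $P$ is a multiple of $|\alpha|^4$. By Corollary 5, the norm and both tables are invariant under the group $O(n-1)$ fixing the axis.

They are also centrally symmetric, so $N,h_i$ are even in $p_0$ and round on $p_0=0$. Lemma 2, applied to an equatorial double normal, shows that they agree with a standard pair up to $O(p_0^4)$. Proposition 7, applied to a plane in $p_0=0$, shows that the pair is standard, again a contradiction. ∎

### 5.3. Non-umbilic diameters

**Proposition 10.** *If $C$ is positive definite and not scalar at a diameter of $K_1$, the pair is standard.*

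*Proof.* Otherwise the pair first deviates from (4) in order $m\in\{3,4\}$.

*Step 1: reduction to the first variation.* Call a polynomial *split* if each of its monomials involves only one eigenspace of $C$. By Lemma 4, the deviations of order $m$ are split. Contractions of split polynomials by $M^{-1}$ are split. So if $m=3$, then (8) is split, and Lemma 4 shows that the quartic deviations are split too. If $m=4$, the deviations of order five vanish.

Up to order $m+2$, all terms of $G$ that are nonlinear in the deviations are contractions of these split polynomials. Therefore the first variation of $dL$ on reference quadrilaterals vanishes in order $m$ and is split in order $m+2$.

*Step 2: reference quadrilaterals.* Choose a unit eigenvector $e$ of $C$, with eigenvalue $c^2$, on which the leading part of $t=N-N^0$ is nonzero. Choose a unit eigenvector $e'$ with eigenvalue $d^2\ne c^2$, where $c,d>0$. We work in the span of the axis and $e,e'$. Write $\xi=\langle p,e\rangle$ and $\zeta=\langle p,e'\rangle$ for $|p|=1$, and replace $\tilde p$ by $-\tilde p$. Omitting the index of the table, put
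$$\tanh\theta=c/a,\qquad \tanh\phi=d/a,\qquad b^2=a^2-c^2.$$

We use the following solutions, modelled on the orbits asymptotic to the major axis (cf. [DFR]):
$$\zeta=u+v,\qquad \xi=\alpha(1+r_+u^2)+\beta(1+r_-u^2),\qquad r_\pm=-\frac{d}{2(d\pm c)}. \tag{11}$$
One step multiplies $\alpha,\beta,u,v$ by $e^{2\theta},e^{-2\theta},e^{2\phi},e^{-2\phi}$. We omit terms containing $v^2$, terms of degree at least three in $(u,v)$, and terms of higher order in $(\alpha,\beta)$.

Substitution gives, in the variables at the midpoint of an edge,
$$h^0(p+\tilde p)=2a(1-u^2\sinh^2\phi),\qquad \langle p,x\rangle=a-\frac{d^2u^2}{a+d},\qquad \langle\tilde p,x\rangle=a-\frac{d^2u^2}{a-d}.$$
The components of the reflection point are $x_e=b\xi$ and $x_{e'}=(a^2-d^2)^{1/2}\zeta$, with (11) evaluated at the midpoint. In the variables at $p$ one finds
$$x_e-\langle p,x\rangle\xi=\alpha\big(c+r_+(c+2d)u^2\big)-\beta\big(c+r_-(c-2d)u^2\big).$$
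At $\tilde p$ one finds the same expression with the opposite sign. It does not depend on $a$, so (11) satisfies the corner equations for both tables.

*Step 3: the linearized closure relation.* By linearity we may normalize the relevant terms of the deviations as
$$t=\xi^m(1+\tau\zeta^2),\qquad g=\frac{h^0}{2a}\Big(\frac{x_e}b\Big)^m\Big(U+\frac{V x_{e'}^2}{a^2-d^2}\Big),$$
where $U,V$ depend on the table. No other term contributes to degree $m$ in $(\alpha,\beta)$ and degree at most two in $(u,v)$, since the non-split monomial $\xi^{m-2}\zeta^2$ is absent.

Consider $\alpha^j\beta^{m-j}$ with $\nu=2j-m\in\{m,m-2\}$. After division by the binomial coefficient, its coefficient in $\delta L$ is $U-2a\cosh\nu\theta$. The resulting equations (3) are solved by
$$U=2b\cosh(m-1)\theta=2a\cosh m\theta-2c\sinh m\theta=2a\cosh(m-2)\theta+2c\sinh(m-2)\theta.$$
For $m\le4$ these are all the equations of order $m$, so this solution is unique by Lemma 4(a).

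With the extra factor $uv$, the coefficient is $2V-4a\tau\cosh\nu\theta$. Hence $V=\tau U$.

With the extra factor $u^2$, put $\tau_\nu=\tau+jr_++(m-j)r_-$. The coefficient is
$$U(\tau_\nu-\sinh^2\phi)-2a\tau_\nu\cosh(\nu\theta+2\phi)+d\sinh(\nu\theta+2\phi)-d\sinh\nu\theta.$$
By (3), there are constants $k_\nu$ such that, for both tables,
$$U(\tau_\nu-\sinh^2\phi)-2a\tau_\nu\cosh(\nu\theta+2\phi)-d\sinh\nu\theta=k_\nu\sinh(\nu\theta+2\phi). \tag{12}$$

*Step 4: equations (12) are inconsistent.* Put $\varrho=\tau_m-\tau_{m-2}=cd/(d^2-c^2)$ and $Y=(m-1)\theta+2\phi$. Subtract (12) for $\nu=m-2$ from (12) for $\nu=m$, and multiply by $b$:
$$\big[k_{m-2}-k_m-4d\varrho-2c(\tau_m+\tau_{m-2})\big]\,a\sinh Y+\big[2d^2\varrho-c(k_m+k_{m-2})\big]\cosh Y=0.$$
By the addition formula for $\tanh$, the function $a\tanh Y$ is strictly increasing in $a$. So both brackets vanish. Writing $\tau'=\tau_{m-2}$, we obtain
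$$k_{m-2}=\frac{d(c+d)}{d-c}+2c\tau'.$$

Put $A=a^2$ and $\Theta=a\tanh(m-2)\theta$. Equation (12) for $\nu=m-2$ becomes
$$2(c-d)\big(\tau'A-d^2(\tau'+1)\big)=\hat k\Big(A+d^2+\frac{2dA}\Theta\Big),\qquad \hat k=\frac{2d^2}{d-c}+2(c+d)\tau'. \tag{13}$$
Here $A/\Theta=A/c$ for $m=3$, and $A/\Theta=(A+c^2)/(2c)$ for $m=4$. So (13) is affine in $A$. It holds at $a_1^2$ and $a_2^2$, hence identically.

At $A=c^2$ it reads $(c-d)^2\hat k=(c+d)^2\hat k$, so $\hat k=0$. Then $\tau'A-d^2(\tau'+1)$ vanishes identically, which is impossible. ∎

## 6. Commuting billiard maps

**Theorem 11.** *Let the norm and the tables be real analytic with positive curvature, as in Section 2.*

*(a) For $n\ge3$, the billiard maps of two tables $K_1\subset\operatorname{int}K_2$ commute if and only if the norm is Euclidean and the tables are confocal ellipsoids.*

*(b) For $n=2$, let $K_2\neq K_3$ contain $K_1$ in their interiors. Then $B_1$ commutes with both $B_2$ and $B_3$ if and only if the norm is Euclidean and the three tables are confocal ellipses.*

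*Proof.* Sufficiency is classical [T2]. For necessity, take a diameter of $K_1$. By Proposition 1 and Lemma 2, it is a common double normal with a common matrix $C\ge0$. If $C$ is singular, apply Proposition 8. If $C$ is positive and scalar, apply Proposition 9. In the remaining case, which does not occur for $n=2$, apply Proposition 10. ∎

Thus, for $n\ge3$, every commuting pair of analytic Minkowski billiards belongs to the one-parameter pluri-Lagrangian family of [S2]. In orthonormal principal coordinates, with semiaxes $b_1,\dots,b_n$ of $K_1$ pairwise distinct, both maps have the integrals obtained there from spectrality:
$$F_i(v,x)=v_i^2+\sum_{j\ne i}\frac{(x_iv_j-x_jv_i)^2}{b_i^2-b_j^2},\qquad 1\le i\le n.$$

## References

- [AFOR] S. Artstein-Avidan, D. Florentin, Y. Ostrover, D. Rosen, *Duality of caustics in Minkowski billiards*, arXiv:1707.04007.
- [DFR] A. Delshams, Yu. Fedorov, R. Ramírez-Ros, *Homoclinic billiard orbits inside symmetrically perturbed ellipsoids*, Nonlinearity 14 (2001), 1141–1195.
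- [G1] A. Glutsyuk, *On 4-reflective complex analytic planar billiards*, J. Geom. Anal. 27 (2017), 183–238.
- [G2] A. Glutsyuk, *On commuting billiards in higher-dimensional spaces of constant curvature*, Pacific J. Math. 305 (2020), 577–595.
- [GM] A. Glutsyuk, V. Matveev, *If a Minkowski billiard is projective, it is the standard billiard*, arXiv:2407.20159.
- [GT] E. Gutkin, S. Tabachnikov, *Billiards in Finsler and Minkowski geometries*, J. Geom. Phys. 40 (2002), 277–301.
- [S1] Yu. B. Suris, *Variational formulation of commuting Hamiltonian flows: multi-time Lagrangian 1-forms*, J. Geom. Mech. 5 (2013), 365–379.
- [S2] Yu. B. Suris, *Billiards in confocal quadrics as a pluri-Lagrangian system*, arXiv:1511.06123.
- [T1] S. Tabachnikov, *Commuting dual billiard maps*, Geom. Dedicata 53 (1994), 57–68.
- [T2] S. Tabachnikov, *Geometry and Billiards*, AMS, 2005.
- [Tr] D. Treschev, *Billiard map and rigid rotation*, Physica D 255 (2013), 31–34.
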